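\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\P{\mathcal{P}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\sd{\mathbin{\triangle}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\df}{def}

\title{The width of a random set-system at and above the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every fixed $t$ and $p=\Theta(n^{-t})$, we find the asymptotic size of the largest family with no $k$-chain in a $p$-random sub-family of the power set of $\{1,\ldots,n\}$. The answer is governed by the Karp--Sipser constant, and settles the ranges of $p$ in which the asymptotic width was unknown. We also sharpen the error term in the random Sperner theorem, and show that if $p\ge K\log n/n$ then every maximum antichain lies in three consecutive layers. This proves a conjecture of Balogh and Krueger up to a logarithmic factor in $p$.
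\end{abstract}

\maketitle

\section{Introduction}

Sperner~\cite{Sperner} showed in 1928 that no antichain in the power set $\P(n)$ of $[n]=\{1,\ldots,n\}$ has more than $N:=\binom{n}{\lfloor n/2\rfloor}$ members, and Erd\H{o}s~\cite{Erdos} later proved that the $k-1$ middle layers form a largest family with no $k$-chain. Let $\P(n,p)$ be obtained by keeping each member of $\P(n)$ independently with probability $p$. Collares Neto and Morris~\cite{CM} proved that if $k$ is fixed and $pn\to\infty$, then with high probability the largest sub-family of $\P(n,p)$ with no $k$-chain has size $(k-1+o(1))pN$.

In this paper we will determine what happens at the threshold $p=\Theta(1/n)$, and at each of the later thresholds $p=\Theta(n^{-t})$. Given $0<\lambda<\infty$, let $x$ be the smallest positive solution of $x=\exp(-\lambda e^{-\lambda x})$, let $y=e^{-\lambda x}$, and set
\[
\varphi(\lambda):=x+y+\lambda xy-1 .
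\]
Karp and Sipser~\cite{KS} showed that this is the limiting proportion of vertices missed by a maximum matching of $G(n,\lambda/n)$. We have $\varphi(\lambda)\sim e^{-\lambda}$ as $\lambda\to\infty$, and we put $\varphi(\infty):=0$.

\begin{thm}\label{thm:main}
Fix $t\in\N$, let $2\le k=o(\sqrt n)$, and let $p=p(n)$ satisfy
\[
\frac{p\,(n/2)^t}{t!}\to\lambda\in(0,\infty].
\]
If $t\ge2$, suppose also that $pn^{t-1}\to0$. Then, with high probability, the largest family $\A\subset\P(n,p)$ with no $k$-chain has size
\[
|\A|=(k-1)\big(t+\varphi(\lambda)+o(1)\big)pN.
\]
\end{thm}

The theorem of~\cite{CM} is the case $t=1$, $\lambda=\infty$, with $k$ fixed. Note that every sequence $p\ge n^{-O(1)}$ has a subsequence to which Theorem~\ref{thm:main} applies.

The model $\P(n,p)$ goes back to R\'enyi~\cite{Renyi}. Write $w(\F)$ for the \emph{width} of a family $\F$, that is, the size of its largest antichain. Kohayakawa and Kreuter~\cite{KK} and Osthus~\cite{Osthus} found the asymptotic width of $\P(n,p)$ when $p$ decays faster than any polynomial. Balogh, Mycroft and Treglown~\cite{BMT}, sharpening a bound of Osthus, showed that it is $(t+o(1))pN$ when $n^{-t}\ll p\ll n^{-t+1}$. This left the windows $p=\Theta(n^{-t})$, which Theorem~\ref{thm:main} closes. In the first of them, Osthus proved the lower bound $(1+e^{-\lambda}+o(1))pN$. For $p=2/n$, for example, his constant is $1.367\ldots$, whereas the true one is $1.455\ldots$

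Our second theorem concerns the range $pn\to\infty$, where it identifies the error term in the estimate $w(\P(n,p))=(1+o(1))pN$ of~\cite{BMT,CM}.

\begin{thm}\label{thm:error}
There exists $K>0$ such that the following hold with high probability whenever $pn\to\infty$ and $p\to0$.
\begin{enumerate}
\item[$(a)$] $w(\P(n,p))=\big(1+e^{-\Theta(pn)}\big)pN$.\smallskip
\item[$(b)$] If $p\ge K\log n/n$, then $w(\P(n,p))=\big(1+(2+o(1))(1-p)^{n/2}\big)pN$.
\end{enumerate}
\end{thm}

The exact structure of the maximum antichains has so far been understood only for constant $p$. Hamm and Kahn~\cite{HK} showed that the width is attained by a middle layer when $p$ is close to $1$, and Balogh and Krueger~\cite{BK} located the threshold for this at $p=3/4$. The latter authors conjectured that if $pn\to\infty$, then with high probability every maximum antichain lies in three consecutive layers. They proved this for constant $p>1/2$, and very recently Yang~\cite{Yang} proved it for every constant $p>0$. We come within a logarithmic factor of the conjectured range.

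\begin{thm}\label{thm:three}
There exists $K>0$ such that if $p\ge K\log n/n$, then with high probability every maximum antichain of $\P(n,p)$ is contained in the union of a middle layer and the two layers adjacent to it.
\end{thm}

We do not settle the conjecture when $1\ll pn<K\log n$.

To state the tool behind Theorem~\ref{thm:main} we need some notation. Throughout, $X=\P(n,p)$, $L_i=\binom{[n]}{i}$, $N_i=|L_i|$ and $X_i=X\cap L_i$. A layer $L_i$ is \emph{central} if $|i-n/2|\le n^{2/3}$. Given $t$, let $G_i$ be the bipartite inclusion graph between $L_i$ and $L_{i+t}$, and let $G_i[X]$ be its subgraph induced by the members of $X$. We write $\nu(G)$ for the matching number of a graph $G$, and set $\nu_i:=\E\,\nu(G_i[X])$. The following theorem reduces the width of $X$ to a question about two layers.

\begin{thm}\label{thm:transfer}
Fix $t\in\N$ and let $p=\Omega(n^{-t})$. Suppose that $\beta=\beta(n)\in[0,1]$ satisfies $\nu_i\ge\beta pN_i$ whenever $L_i$ and $L_{i+t}$ are central. Then, with high probability,
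\[
w(X)\le\big(t+1-\beta+O(n^{-1/9})\big)pN .
\]
\end{thm}

In~\cite{BMT,CM}, each antichain is placed in a container $\C$ and its size is bounded by $|\C\cap X|$. At the threshold there are too many containers for this to give the right constant. We stop the container algorithm much earlier, so that the union bound costs almost nothing, and bound the \emph{width} of $\C\cap X$ instead of its size.

Section~\ref{sec:tools} collects two standard tools. We prove Theorem~\ref{thm:transfer} in Section~\ref{sec:chains}, and deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}. In Section~\ref{sec:middle} we study independent sets in a random subgraph of the middle-layers graph, and in Section~\ref{sec:last} we use them to prove Theorems~\ref{thm:error} and~\ref{thm:three}. Logarithms are natural, and $n$ is always assumed to be large.

\section{Containers and concentration}\label{sec:tools}

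All of our containers come from the following greedy step, which goes back to Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sap}. We write $\Gamma(T)$ for the set of vertices with a neighbour in $T$. Note that we do not assume that $I\subset C$.

\begin{lemma}\label{lem:greedy}
Let $I$ be an independent set in a graph $G$, let $C\subset V(G)$ and let $\theta>0$. There exists $T\subset I\cap\Gamma(C)$ such that $|C\cap\Gamma(T)|\ge\theta|T|$, and every vertex of $I$ has fewer than $\theta$ neighbours in $C\setminus\Gamma(T)$.
\end{lemma}

\begin{proof}
Start with $T=\emptyset$. While some vertex of $I$ has at least $\theta$ neighbours in $C\setminus\Gamma(T)$, add it to $T$.
\end{proof}

Call a non-negative function $Z$ on the subsets of a finite set \emph{self-bounding} if, for every subset $R$,
\[
0\le Z(R)-Z(R\setminus\{v\})\le1\ \text{ for all }v\in R,
\qquad\text{and}\qquad
\sum_{v\in R}\big(Z(R)-Z(R\setminus\{v\})\big)\le2Z(R).
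\]
We will use three examples: a sum $\sum_{v\in R}a_v$ with all $a_v\in[0,1]$, the width $w(\C\cap R)$, and the matching number $\nu(G[R])$. For the last two, note that an element whose removal decreases $Z$ lies in every maximum antichain, or is covered by every maximum matching.

\begin{lemma}\label{lem:conc}
Let $Z$ be a self-bounding function of a $p$-random set. If $0<\eps\le1$ and $h>0$, then
\[
\mathbb{P}\big(|Z-\E Z|\ge\eps\,\E Z+8h/\eps\big)\le2e^{-h}.
\]
\end{lemma}

\begin{proof}
The inequality of McDiarmid and Reed~\cite{MR}, for $(2,0)$-self-bounding functions, gives $\mathbb{P}(|Z-\E Z|\ge s)\le2\exp\big(-s^2/(4\E Z+4s)\big)$ for every $s>0$. Take $s=\eps\,\E Z+8h/\eps$, and note that $\E Z+s\le2s/\eps$.
\end{proof}

\section{From matchings to chains}\label{sec:chains}

This section is devoted to Theorem~\ref{thm:transfer}, so let $t$, $p$ and $\beta$ be as in its statement. Let $\B$ be the union of the central layers, and set $\theta:=n^{t+3/4}$. We say that $\C\subset\B$ is \emph{thin} if each of its members is comparable with fewer than $\theta$ others.

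The idea is that a typical maximal chain meets a thin family only within $t+1$ consecutive layers. On the other hand, by symmetry, a random maximum matching of $G_i[X]$ uses every edge of $G_i$ with the same probability, as does a random maximal chain. We may therefore use Lubell's permutation method~\cite{Lubell} to count the chains obtained by gluing these matchings together.

\begin{lemma}\label{lem:thin}
If $\C$ is thin, then $\E\,w(\C\cap X)\le\big(t+1-\beta+O(n^{-1/4})\big)pN$.
\end{lemma}

\begin{proof}
Choose a maximal chain of $\P(n)$ uniformly at random, and let $S$ be the set of sizes of the members of $\C$ on it. Let $J$ be the number of $i\in S$ with $i>\min S+t$, so that $|S|\le t+1+J$. Suppose that $B\subset A$ are members of $\C$ with $|A\setminus B|>t$. Given that the chain contains $A$, it contains $B$ with probability $\binom{|A|}{|A\setminus B|}^{-1}=O(n^{-t-1})$, because both sets lie in $\B$. For each $A$ there are fewer than $\theta$ such sets $B$, and so
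\[
\E J\le O(n^{-1/4})\cdot\E|S|\le O(n^{-1/4})\cdot(t+1+\E J).
\]
It follows that $\E J=O(n^{-1/4})$.

Now, for each $i$, let $M_i$ be a uniformly chosen maximum matching of $G_i[X]$. Each set is joined by these matchings to at most one larger set and at most one smaller set. The matching edges with both ends in $\C$ therefore partition $\C\cap X$ into chains, and the number of chains is $|\C\cap X|$ minus the number of such edges.

The permutations of $[n]$ act transitively on the edges of $G_i$ and preserve the law of $M_i$. Hence each edge lies in $M_i$ with probability $\nu_i/e(G_i)$, and on the random chain with probability $1/e(G_i)$. The expected number of edges of $M_i$ inside $\C$ is thus $\nu_i\cdot\mathbb{P}(i,i+t\in S)$, and we obtain
\begin{equation}\label{eq:lubell}
\E\,w(\C\cap X)\le p\cdot\E\bigg[\sum_{i\in S}N_i-\beta\sum_{i\,:\,i,\,i+t\in S}N_i\bigg].
\end{equation}
Suppose that $S\ne\emptyset$, and let $j=\min S$. If $j+t\notin S$, then $|S|\le t+J$, and the expression in brackets is at most $(t+J)N$. If $j+t\in S$, then it is at most $(1-\beta)N_j+(t+J)N$. So the right-hand side of~\eqref{eq:lubell} is at most $(t+1-\beta+\E J)pN$.
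\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
By Chernoff's inequality, at most $2^{n+1}\exp(-2n^{1/3})\le pN/n$ sets lie outside $\B$, so it is enough to consider antichains $\A\subset\B$. Apply Lemma~\ref{lem:greedy} to the comparability graph of $\B$, with $I=\A$ and $C=\B$. We obtain a set $T$ with $|T|\le2^n/\theta$ such that $\A$ is contained in the thin family
\[
\C(T):=\big\{A\in\B\setminus\Gamma(T)\,:\,A\text{ has fewer than $\theta$ neighbours in }\B\setminus\Gamma(T)\big\}.
\]
There are at most $(e\theta)^{2^n/\theta}$ choices for $T$. Set $h:=n+(2^n/\theta)\log(e\theta)$, and note that $h=O(pNn^{-1/4}\log n)$, since $2^n=O(\sqrt nN)$. By Lemma~\ref{lem:conc} with $\eps=n^{-1/8}$ and the union bound, with high probability
\[
w(\C(T)\cap X)\le(1+n^{-1/8})\,\E\,w(\C(T)\cap X)+O(pNn^{-1/8}\log n)
\]
for every such $T$. The theorem now follows from Lemma~\ref{lem:thin}.
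\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to compute $\nu_i$, and to give a construction. We will use the Poisson case of a theorem of Bordenave, Lelarge and Salez~\cite[Theorems~1 and~2]{BLS}. The analogue of Lemma~\ref{lem:matching} for random sets of edges in regular graphs was proved by Diskin, Kang and Lichev~\cite{DKL}, also via local convergence.

\begin{thm}[Bordenave, Lelarge and Salez]\label{thm:BLS}
Let $0<\lambda<\infty$ and let $(H_n)$ be a sequence of finite graphs. Suppose that, for every $r$, the rooted ball of radius $r$ about a uniform vertex of $H_n$ converges in law to that of the Galton--Watson tree with $\mathrm{Poisson}(\lambda)$ offspring. Then $\nu(H_n)/|V(H_n)|\to(1-\varphi(\lambda))/2$.
\end{thm}

\begin{lemma}\label{lem:matching}
Under the assumptions of Theorem~\ref{thm:main}, we have $\nu_i=(1-\varphi(\lambda)+o(1))pN_i$, uniformly over all $i$ such that $L_i$ and $L_{i+t}$ are central.
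\end{lemma}

\begin{proof}
It suffices to treat an arbitrary sequence $i=i(n)$. Put $D=(n/2)^t/t!$. Every degree in $G_i$ is $(1+o(1))D$, two vertices have at most $n^{t-1}$ common neighbours, and $N_{i+t}=(1+o(1))N_i$.

Suppose first that $\lambda<\infty$. Condition on a given vertex lying in $X$, and explore its component in $G_i[X]$ by breadth-first search. Suppose that $O(1)$ vertices have been found, and that we are about to examine the neighbours of one of them, $u$. Only $O(n^{t-1})$ neighbours of $u$ have been found or are adjacent to another found vertex, and these include all those examined earlier. With probability $1-o(1)$ they yield no new vertex. The number of the other neighbours of $u$ that lie in $X$ has law $\mathrm{Bin}((1+o(1))D,p)$, which tends to $\mathrm{Poisson}(\lambda)$. Thus the ball of any fixed radius converges in law to that of the Galton--Watson tree.

For fixed $n$, consider a disjoint union of many independent copies of $G_i[X]$. By the law of large numbers, the ratio of its matching number to its order tends to $\nu_i/\big(p(N_i+N_{i+t})\big)$. Likewise, the law of the rooted component of a uniform vertex tends to the law just considered, started at a uniform vertex of $G_i$. Fix an outcome $H_n$ for which both errors (the second in total variation) are at most $1/n$. Applying Theorem~\ref{thm:BLS} to $(H_n)$ proves the lemma in this case.

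If $\lambda=\infty$, fix $0<\mu<\infty$ and colour the members of $X$ at random with $r=\lfloor pD/\mu\rfloor$ colours. Each colour class has the law of $\P(n,p/r)$, and $pD/r\to\mu$. Taking a maximum matching in each class gives $\nu_i\ge(1-\varphi(\mu)+o(1))pN_i$. Since $\mu$ is arbitrary and $\nu_i\le pN_i$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:transfer} and Lemma~\ref{lem:matching}, with high probability $w(X)\le(t+\varphi(\lambda)+o(1))pN$. A family with no $k$-chain is a union of $k-1$ antichains, so the upper bound follows.

For the lower bound, choose $k-1$ disjoint blocks $L_i\cup\cdots\cup L_{i+t}$ with $|i-n/2|=o(\sqrt n)$. All of their layers have size $(1+o(1))N$. In each block take a maximum independent set of $G_i[X]$, together with $X_{i+1},\ldots,X_{i+t-1}$. By K\H{o}nig's theorem and Lemma~\ref{lem:matching}, this family has expected size
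\[
p(N_i+\cdots+N_{i+t})-\nu_i=\big(t+\varphi(\lambda)+o(1)\big)pN.
\]
If $t=1$ it is an antichain. If $t\ge2$, then comparable members differ in size by less than $t$, so the expected number of comparable pairs is $O(p^2n^{t-1}N)=o(pN)$, and we delete one set from each. Thus the expected width of $X$ within each block is at least $(t+\varphi(\lambda)+o(1))pN$. By Lemma~\ref{lem:conc}, with $h=n$ and $\eps=1/n$, with high probability every block contains an antichain of $X$ of this size. The union of these $k-1$ antichains has no $k$-chain.
\end{proof}

\section{Independent sets in the middle layers}\label{sec:middle}

For Theorems~\ref{thm:error} and~\ref{thm:three} we need much finer information about two adjacent layers. Let $d$ be large, let $M$ be the inclusion graph between $U=\binom{[2d-1]}{d}$ and $W=\binom{[2d-1]}{d-1}$, and let $V=U\cup W$. The graph $M$ is $d$-regular and edge-transitive, and $|V|\le4^d$. For $Y\subset V$, define the \emph{boundary} $b(Y):=e(Y,V\setminus Y)/d$. The second largest eigenvalue of $M$ is $d-1$, so the usual spectral bound on cuts (see, e.g.,~\cite{BH}) gives
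\begin{equation}\label{eq:iso}
b(Y)\ge\frac{|Y|\,|V\setminus Y|}{d\,|V|}.
\end{equation}
Moreover, counting edges shows that if $C\subset V$ and $Y=C\sd W$, then
\begin{equation}\label{eq:count}
d\cdot b(Y)=e(C)+e(V\setminus C)\qquad\text{and}\qquad|W|-|C|=b(Y)-\frac{2e(C)}{d}.
\end{equation}

Given $f\colon V\to\mathbb{R}$, let $Qf(v)$ be the average of $f$ over the $\binom d4\binom{d-1}4=\Theta(d^8)$ vertices at distance exactly $8$ from $v$. The operator $Q$ is symmetric. Let $R$ be a $p$-random subset of $V$, and say that $R$ is \emph{uniform} if $|Q\one_R(v)-p|\le p/d^2$ for every $v\in V$. If $pd\ge1$, this holds with probability $1-e^{-\Omega(d^3)}$, by Chernoff's inequality.

The next theorem says that an independent set of $M[R]$ that leans towards $W$ cannot be much larger than $R\cap W$, and that it pays a price for avoiding a given set $F\subset W$.

\begin{thm}\label{thm:middle}
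There exists $\delta>0$ such that the following holds whenever $pd\ge1/\delta$. Let $H\subset U$, $F\subset W$ and $h\ge d$, and set $V_0=H\cup(W\setminus F)$ and $H^*=H\cup\Gamma(H)$. With probability at least $1-e^{-h}$, either $R$ is not uniform, or
\[
|R\cap W|-|I|\ge\frac{\delta p\,|\Gamma(F)|}{d}-\frac1\delta\Big(h+e^{-\delta pd}\,p|H^*|\Big)
\]
for every independent set $I\subset R\cap V_0$ with $|I\sd(R\cap W)|\le0.6p|V|$.
\end{thm}

As in~\cite{HK,BK}, which build on Sapozhenko's method~\cite{Sap}, we will approximate $I$ first roughly and then closely, and control the fluctuations of the approximation at the scale of its boundary. As in~\cite{Yang}, we will use a matching to show that $I$ misses many vertices of a container that spans many edges.

The new point is the choice of the rough approximation. Among all sets with a very short description, we take the one whose error $m$ is least. From it we build a container, and we then show that this container is itself close to a set with a very short description. By minimality, the error of the container cannot be much smaller than $m$, and this lets us absorb all losses of order $\eps m$. The short descriptions come from the following lemma, in which
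\[
\langle T\rangle:=\big\{v\in V\,:\,Q\one_T(v)\ge d^{-6}/2\big\}.
\]

\begin{lemma}\label{lem:sketch}
For every $Y\subset V$, the following hold.
\begin{enumerate}
\item[$(a)$] $\sum_{v\in V}|\one_Y(v)-Q\one_Y(v)|\le16\,b(Y)$.\smallskip
\item[$(b)$] There is a set $T(Y)\subset V$ with $|T(Y)|\le2d^{-6}|Y|$ and $|Y\sd\langle T(Y)\rangle|\le64\,b(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a uniform pair of vertices at distance $8$, and a uniform shortest path between them. Each edge of the path is uniform among the $d|V|/2$ edges of $M$. So exactly one end of the path lies in $Y$ with probability at most $16\,b(Y)/|V|$, which is~$(a)$.

By~$(a)$, all but at most $64\,b(Y)$ vertices $v$ satisfy $|\one_Y(v)-Q\one_Y(v)|\le1/4$. Let $T$ be a $d^{-6}$-random subset of $Y$. By Chernoff's inequality, each such $v$ lies in $Y\sd\langle T\rangle$ with probability $e^{-\Omega(d^2)}$. By Markov's inequality, $|T|\le2d^{-6}|Y|$ with probability at least $1/2$. Since $|V|\le4^d$, some outcome has both of the properties in~$(b)$.
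\end{proof}

\begin{lemma}\label{lem:frac}
If $M[C]$ has maximum degree at most $\Delta$, then $\E\,\nu(M[C\cap R])\ge p^2e(C)/(1+2p\Delta)$.
\end{lemma}

\begin{proof}
Give each edge $uv$ of $M[C\cap R]$ the weight $1/(\deg u+\deg v-1)$, with degrees taken in that graph. This is a fractional matching of a bipartite graph, so its total weight is at most the matching number. Given that $u,v\in R$, the denominator has mean at most $1+2p\Delta$. Now apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
Let $\eps>0$ be a small absolute constant, and let $\delta$ be small in terms of $\eps$. In particular, $d$ is large and $\eps^3pd\ge1$. The constants implicit in $O(\cdot)$ will not depend on $\eps$.

\medskip
\noindent\emph{Step 1: the union bound.}
For $T\subset V$, write $C(T):=(\langle T\rangle\sd W)\cap V_0$. To each triple $\tau=(T_0,T_1,T_2)$ with $T_0\subset V$ and $T_1,T_2\subset H^*$ we associate the sets
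\begin{align*}
C_0&=C(T_0), & C_1&=C_0\setminus\Gamma(T_1),\\
C_2&=\{v\in V_0:|\Gamma(v)\cap C_1|<\eps d\}, & C_3&=C_2\setminus\Gamma(T_2),\\
C_4&=\{v\in C_3:|\Gamma(v)\cap C_3|<\eps d\}, & Y&=C_4\sd W,
\end{align*}
as well as $C_5=C(T(Y))$ and the function $f=\one_W-\one_{C_4}$. None of these depends on $R$. Since $f=\one_Y$ on $W$ and $f=-\one_Y$ on $U$, we have $|f-Qf|=|\one_Y-Q\one_Y|\le1$.

We consider eight self-bounding variables for each $\tau$. Five are the sizes of the intersections of $R$ with $C_0\setminus C_1$, $C_2\setminus C_0$, $C_2\setminus C_3$, $C_4\sd C_5$ and $Y$. The others are $\nu(M[C_4\cap R])$, and the sums over $R$ of the positive and negative parts of $f-Qf$. Set
\[
h^*:=2h+3e^{-\eps^3pd}p|H^*|\qquad\text{and}\qquad\cost(\tau):=h^*+3d|T_0|+\eps^3pd\big(|T_1|+|T_2|\big).
\]
We claim that, with probability at least $1-e^{-h}$,
\begin{equation}\label{eq:good}
|Z-\E Z|\le\eps\,\E Z+9\cost(\tau)/\eps
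\end{equation}
for every $\tau$ with $T_1\cup T_2\subset R$ and each of its eight variables $Z$. Indeed, conditioning on $T_1\cup T_2\subset R$ amounts to adding these vertices to $R$, which changes $Z$ by at most $|T_1|+|T_2|\le\cost(\tau)$. So, by Lemma~\ref{lem:conc}, the claim fails with probability at most
\[
16\sum_\tau p^{|T_1\cup T_2|}e^{-\cost(\tau)}
\le16e^{-h^*}\big(1+e^{-3d}\big)^{|V|}\big(1+3pe^{-\eps^3pd}\big)^{|H^*|}
\le32e^{-2h}\le e^{-h}.
\]
From now on we assume that~\eqref{eq:good} holds and that $R$ is uniform, and we fix $I$ as in the statement.

\medskip
\noindent\emph{Step 2: the container.}
Define the \emph{error} of a set $C\subset V_0$ to be
\[
\rho(C):=|I\sd(C\cap R)|+p\cdot b(C\sd W)+\frac{p\,|C\sd W|}{d},
\]
and choose $T_0\subset V$ so as to minimise
\[
m:=\rho(C(T_0))+d^2|T_0|+\eps^{-2}h^* .
\]
Note that $h^*+3d|T_0|\le2\eps^2m$. Let $T_1$ be given by Lemma~\ref{lem:greedy}, applied to $I$ and $C_0$ with $\theta=\eps d$. Every edge inside $V_0$ has both ends in $H^*$, so $T_1\subset R\cap H^*$. Moreover $I\subset C_2$, and
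\[
\cost(T_0,T_1,\emptyset)\le2\eps^2m+\eps^2p|C_0\setminus C_1|.
\]
The set $C_0\setminus C_1$ is disjoint from $I$, so it contains at most $m$ vertices of $R$. Hence~\eqref{eq:good} gives $(1-10\eps)p|C_0\setminus C_1|\le(1+18\eps)m$. It follows that $p|C_0\setminus C_1|=O(m)$ and $\cost(T_0,T_1,\emptyset)=O(\eps^2m)$.

Each vertex of $C_2\setminus C_0$ has at least $d/2$ neighbours outside $C_1$, and these lie in $V\setminus C_0$ or in $C_0\setminus C_1$. By~\eqref{eq:count}, we deduce that
\[
|C_2\setminus C_0|\le4\,b(C_0\sd W)+2|C_0\setminus C_1|=O(m/p).
\]
By~\eqref{eq:good}, it follows that $|(C_2\cap R)\setminus I|\le m+|(C_2\setminus C_0)\cap R|=O(m)$.

Now apply Lemma~\ref{lem:greedy} to $I$ and $C_2$, again with $\theta=\eps d$, to obtain $T_2\subset R\cap H^*$, and let $\tau=(T_0,T_1,T_2)$. Then $\cost(\tau)\le O(\eps^2m)+\eps^2p|C_2\setminus C_3|$. The set $C_2\setminus C_3$ is disjoint from $I$, so it contains $O(m)$ vertices of $R$, and as before~\eqref{eq:good} gives $p|C_2\setminus C_3|=O(m)$. We conclude that
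\[
I\subset C_4,\qquad x:=|(C_4\cap R)\setminus I|=O(m)\qquad\text{and}\qquad\cost(\tau)=O(\eps^2m).
\]
In particular, for this $\tau$ the last term in~\eqref{eq:good} is $O(\eps m)$.

\medskip
\noindent\emph{Step 3: the size of $I$.}
Since $I$ is independent, $\nu(M[C_4\cap R])\le x=O(m)$. The maximum degree of $M[C_4]$ is at most $\eps d$, so Lemma~\ref{lem:frac} and~\eqref{eq:good} give $p\,e(C_4)/d=O(\eps m)$. By~\eqref{eq:count},
\[
p\sum_{v\in V}f(v)=p\big(|W|-|C_4|\big)\ge p\,b(Y)-O(\eps m).
\]
Next, since $Q$ is symmetric and fixes constant functions,
\[
\sum_{v\in R}f(v)-p\sum_{v\in V}f(v)=\sum_{v\in V}(f-Qf)(v)\big(\one_R(v)-p\big)+\sum_{v\in V}f(v)\big(Q\one_R(v)-p\big).
\]
The first sum on the right has absolute value at most $16\eps p\,b(Y)+O(\eps m)$, by Lemma~\ref{lem:sketch}$(a)$ and~\eqref{eq:good}. The second has absolute value at most $p|Y|/d^2\le\rho(C_4)/d$, because $R$ is uniform. Therefore
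\begin{equation}\label{eq:gap}
|R\cap W|-|I|=x+\sum_{v\in R}f(v)\ge x+\frac{p\,b(Y)}{2}-\frac{\rho(C_4)}{d}-O(\eps m).
\end{equation}

If $|Y|\le0.9|V|$, then $|Y|/d\le10\,b(Y)$, by~\eqref{eq:iso}. Otherwise, by~\eqref{eq:good} and our assumption on $I$,
\[
0.8p|V|-O(\eps m)\le|Y\cap R|\le|I\sd(R\cap W)|+x\le0.6p|V|+x,
\]
and so $p|Y|\le5x+O(\eps m)$. In both cases $\rho(C_4)\le11\big(x+p\,b(Y)\big)+O(\eps m)$, and~\eqref{eq:gap} becomes
\begin{equation}\label{eq:gap2}
|R\cap W|-|I|\ge\rho(C_4)/30-O(\eps m).
\end{equation}

\medskip
\noindent\emph{Step 4: minimality.}
By Lemma~\ref{lem:sketch}$(b)$, we have $|C_4\sd C_5|\le64\,b(Y)$ and $d^2|T(Y)|\le p|Y|/d\le\rho(C_4)$. Adding or removing a vertex changes the boundary of a set by at most $1$, so~\eqref{eq:good} gives
\[
\rho(C_5)\le\rho(C_4)+|(C_4\sd C_5)\cap R|+2p|C_4\sd C_5|=O\big(\rho(C_4)+\eps m\big).
\]
By the choice of $T_0$, we have $m\le\rho(C_5)+d^2|T(Y)|+\eps^{-2}h^*$. As $\eps$ is small, it follows that $m=O(\rho(C_4)+\eps^{-2}h^*)$. Substituting this into~\eqref{eq:gap2}, we obtain
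\[
|R\cap W|-|I|\ge\rho(C_4)/60-O(h^*/\eps).
\]
Finally, $F\subset Y$, since $C_4\subset V_0$. Every vertex of $\Gamma(F)$ therefore lies in $Y$ or is the outer end of an edge leaving $Y$. Hence $\rho(C_4)\ge p|\Gamma(F)|/d$, and the theorem follows.
\end{proof}

\section{Proof of Theorems~\ref{thm:error} and~\ref{thm:three}}\label{sec:last}

We will apply Theorem~\ref{thm:middle} by means of an embedding due to Hamm and Kahn~\cite{HK}. Regard $X$ as $\P(2n,p)\cap\P(n)$, and for each $n/2<d\le n$ take $R=\P(2n,p)\cap V$. Then $L_d\subset U$ and $L_{d-1}\subset W$, and all the neighbours in $M$ of a member of $L_d$ lie in $L_{d-1}$.

The \emph{distance} between two sets is the size of their symmetric difference. A family is \emph{$r$-linked} if joining its members at distance at most $r$ gives a connected graph. We will use the standard fact that, in a graph of maximum degree $\Delta$, each vertex lies in at most $(e\Delta)^s$ connected sets of size $s$ (see~\cite[Lemma~2.1]{GK}).

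Write $D_j(\F)$ for the family of members of $X_j$ that are subsets of some member of $\F$. Say that $\F$ is \emph{$d$-small} if
\[
|D_d(\F)|+|D_{d-1}(\F)|\le1.2\,p\binom{2d-1}{d}.
\]
If $d\ge n/2+1$, then $N_d+N_{d-1}\le\binom{2d-1}{d}$. So for $p\ge1/n$, with high probability,
\begin{equation}\label{eq:small}
\text{every family is $d$-small, for each }n/2+1\le d\le n .
\end{equation}
Let $\delta$ be as in Theorem~\ref{thm:middle}, and let $K$ be a sufficiently large constant.

\begin{lemma}\label{lem:cluster}
If $p\ge K\log n/n$, then with high probability the following holds for every $n/2<d\le n$. Let $\F\subset X_d\cup X_{d+1}$ be non-empty, $6$-linked and $d$-small, and let $\kappa$ be the number of $6$-linked components of $\F\cap L_{d+1}$. Then
\[
|D_{d-1}(\F)|-|D_d(\F)|\ge n^{-6}|\F|+(5\kappa-2)\,n/\delta .
\]
\end{lemma}

\begin{proof}
For each $d$ and each non-empty $18$-linked $S\subset L_d\cup L_{d+1}$, apply Theorem~\ref{thm:middle} with
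\[
H=\{u\in U:u\text{ is within distance $7$ of }S\},\qquad F=\{v\in W:v\subset A\text{ for some }A\in S\}
\]
and $h=2n+20|S|\log n$. There are at most $2^n(en^{18})^s$ choices of $S$ with $|S|=s$. So, with high probability, $R$ is uniform for every $d$ and the conclusion of the theorem holds for every $d$ and $S$. Note that $|H^*|\le(2n)^8|S|$, and hence $e^{-\delta pd}p|H^*|\le|S|$.

Given $\F$, let $S^+$ be a maximal sub-family of $\F\cap L_{d+1}$ with pairwise distances greater than $6$, and extend it to a maximal such sub-family $S$ of $\F$. Every member of $\F$ is within distance $6$ of $S$, so $S$ is $18$-linked and $|\F|\le n^6|S|$. Also $|S^+|\ge\kappa$. The set $\Gamma(F)$ contains $d(d-1)$ sets at distance $2$ from each member of $S\setminus S^+$, and $\binom{d+1}{2}(d-2)$ sets at distance $3$ from each member of $S^+$. These sets are all distinct, so
\[
|\Gamma(F)|\ge\big(d^2|S|+d^3\kappa\big)/4 .
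\]

Now let $I=D_d(\F)\cup\big((R\cap W)\setminus D_{d-1}(\F)\big)$. This is an independent subset of $R\cap V_0$, and $|I\sd(R\cap W)|\le0.6p|V|$ because $\F$ is $d$-small. Therefore
\[
|D_{d-1}(\F)|-|D_d(\F)|=|R\cap W|-|I|\ge\frac{\delta pd}{4}\big(|S|+d\kappa\big)-\frac{2n+21|S|\log n}{\delta}.
\]
Since $pd\ge(K/2)\log n$, the right-hand side is at least $|S|+(5\kappa-2)n/\delta$.
\end{proof}

Balogh and Krueger~\cite{BK} enlarge an antichain by pushing a linked part of its top layer down by one step. We will push two layers at once, which allows the term involving $\kappa$ to pay for the parts of the top layer that do not expand.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Assume that~\eqref{eq:small} and the conclusion of Lemma~\ref{lem:cluster} hold both for $X$ and for the family of complements of its members. Assume also that each middle layer of $X$ has at most $1.2pN$ members. Let $\A$ be a maximum antichain of $X$, and put $\ell=\lfloor n/2\rfloor$.

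Suppose that $n$ is odd. No set is both a subset of a member of $\A$ of size greater than $\ell$, and a superset of a member of size at most $\ell$. So one of these two types accounts for at most $1.2pN$ members of $X_\ell\cup X_{\ell+1}$. After taking complements if necessary, we may therefore assume, for $n$ of either parity, that
\begin{equation}\label{eq:wlog}
\{A\in\A:|A|\ge d\}\text{ is $d$-small, for each }\ell<d\le n .
\end{equation}

Suppose that the largest members of $\A$ have size $d+1$, where $d>\ell$. Let $\F$ be a $6$-linked component of $\A\cap(L_d\cup L_{d+1})$ that meets $L_{d+1}$, and let $\F_1,\ldots,\F_\kappa$ be the $6$-linked components of $\F\cap L_{d+1}$. By Lemma~\ref{lem:cluster}, with $d+1$ in place of $d$, we have $|\F_j|\le|D_d(\F_j)|+2n/\delta$ for each $j$. The families $D_d(\F_j)$ are disjoint from one another and from $\F\cap L_d$. Applying Lemma~\ref{lem:cluster} to $\F$, and using $\kappa\ge1$, we find that
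\[
|\F|\le|D_d(\F)|+2\kappa n/\delta<|D_{d-1}(\F)| .
\]
No member of $D_{d-1}(\F)$ contains or equals a member of $\A$, since $\A$ is an antichain. Nor is it contained in a member of $\A\setminus\F$, since that member would be within distance $4$ of $\F$. So $(\A\setminus\F)\cup D_{d-1}(\F)$ is a larger antichain, a contradiction.

Thus every member of $\A$ has size at most $\ell+1$. Applying the same argument to the complements, with~\eqref{eq:small} in place of~\eqref{eq:wlog}, shows that every complement has size at most $\lceil n/2\rceil+1$. Hence $\A\subset L_{\ell-1}\cup L_\ell\cup L_{\ell+1}$.
\end{proof}

To finish, we will show that almost all of the excess over the middle layer in Theorem~\ref{thm:error}$(b)$ comes from single sets, and then deal with smaller $p$ using Theorem~\ref{thm:transfer}.

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Put $q=p(1-p)^{n/2}$ and $\ell=\lfloor n/2\rfloor$. Since $qN=2^{n-o(n)}$, with high probability each middle layer of $X$ has size $pN+o(qN)$. Call a member of $X_{\ell+1}$ or $X_{\ell-1}$ \emph{isolated} if it is comparable with no member of $X_\ell$. In each of these two layers, the number of isolated sets has mean $(1+o(1))qN$. Its variance is $O(n^2qN)$, since the corresponding events are independent for sets at distance greater than $2$. So it equals $(1+o(1))qN$ with high probability.

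Adding the isolated members of $X_{\ell+1}$ to $X_\ell$ proves the lower bound in~$(a)$. The expected number of comparable pairs of isolated sets is at most $n^2q^2N$, which is $o(qN)$ if $p\ge K\log n/n$. In that case we may add almost all of the isolated sets on both sides, which proves the lower bound in~$(b)$.

We next prove the upper bound in~$(b)$. For $\F\subset X_d$, write $\df(\F)=|\F|-|D_{d-1}(\F)|$, and note that this is additive over $2$-linked components. Let $\A$ be a maximum antichain. As in the previous proof, we may assume that~\eqref{eq:wlog} holds and that $\A\subset L_{\ell-1}\cup L_\ell\cup L_{\ell+1}$. (Each estimate that we use holds with high probability for the complements as well.) Let $d=\ell+1$. By Lemma~\ref{lem:cluster}, each $2$-linked component $\F$ of $\A\cap L_d$ with $\df(\F)>0$ has at most $2n^7/\delta\le n^8$ members.

Consider a fixed $2$-linked family $\F\subset L_d$ of size $2\le s\le n^8$, whose lower shadow has size $g\le ds$. By the Kruskal--Katona theorem in the form of Lov\'asz~\cite[Problem~13.31]{Lovasz}, if $s=\binom zd$ with $z\ge d$ real, then $g\ge\binom{z}{d-1}=sd/(z-d+1)$. Here $z\le d+9$, so $g\ge sd/10$. Since also $g\ge2d-1$, we have $g-s\ge d+sd/50$. The probability that at most $s$ members of the shadow lie in $X$ is at most
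\[
\binom gs(1-p)^{g-s}\le(en)^s(1-p)^{d+sd/50}.
\]
There are at most $N(en^2)^s$ choices for $\F$. So the expected total size of all such families $\F\subset X_d$ with $\df(\F)>0$ is at most
\[
N(1-p)^d\sum_{s\ge2}s\big(e^2n^3e^{-pn/100}\big)^s=o(qN).
\]
A component of size one with $\df(\F)>0$ is an isolated set. By Markov's inequality, it follows that $\df(\A\cap L_{\ell+1})\le(1+o(1))qN$. The same argument, applied to the complements with $d=n-\ell+1$, bounds the corresponding quantity for $\A\cap L_{\ell-1}$. The members of $X_\ell$ that lie in $\A$, below $\A\cap L_{\ell+1}$, and above $\A\cap L_{\ell-1}$ form three disjoint families. Hence $|\A|\le|X_\ell|+(2+o(1))qN$, which proves~$(b)$.

It remains to prove the upper bound in~$(a)$ when $p<K\log n/n$. For $n/2<d\le n$, apply Theorem~\ref{thm:middle} with $H=U$, $F=\emptyset$ and $h=d$. Apply it also with the roles of $U$ and $W$ exchanged, as we may since complementation is an automorphism of $M$. If $R$ is uniform, then $|R\cap U|$ and $|R\cap W|$ are both $(1+O(d^{-2}))p|U|$. Moreover, if $I\subset R$ and $|I\cap U|\le|I\cap W|$, then $|I\sd(R\cap W)|\le|R\cap W|\le0.6p|V|$. So, with probability $1-O(e^{-d})$, every independent set of $M[R]$ has size at most $(1+O(\eta))p|U|$, where
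\[
\eta:=e^{-\delta pn/2}+n^{-1/3}.
\]
By K\H{o}nig's theorem, $\E\,\nu(M[R])\ge(1-O(\eta))p|U|$. By symmetry, each vertex of $U$ is therefore covered by a uniformly chosen maximum matching of $M[R]$ with probability at least $(1-O(\eta))p$. Keeping only the edges that meet $L_d$ gives $\nu_{d-1}\ge(1-O(\eta))pN_d$, where we take $t=1$.

Taking complements handles the pairs of layers in the lower half of $\P(n)$, and adjacent central layers differ in size by a factor $1+O(n^{-1/3})$. So Theorem~\ref{thm:transfer} applies with $\beta=1-O(\eta)$, and with high probability
\[
w(X)\le\big(1+O(e^{-\delta pn/2}+n^{-1/9})\big)pN .
\]
Since $n^{-1/9}\le e^{-pn/(9K)}$ and $pn\to\infty$, the right-hand side is $\big(1+e^{-\Omega(pn)}\big)pN$, as required.
\end{proof}

\end{document}
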